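\documentclass[reqno,12pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\Res}{Res}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{An elementary bound for a resultant equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Browning and Chan that only
$O(B^3/\sqrt{\log B})$ quadratic polynomials in $\ZZ[x]$ of height at most
$B$ have resultant $\pm1$ with some integer polynomial of odd degree.
It consists of one congruence and one second moment calculation, and needs
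nothing deeper than the product formula for the resultant and the Chinese
remainder theorem.
\end{abstract}

\subjclass[2020]{11N36 (11C08, 11R29)}

\maketitle

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

For $Q=ax^2+bx+c\in\ZZ[x]$ and $R\in\ZZ[x]$ of degree $n$, write $\Res(R,Q)$
for their resultant, given by the Sylvester determinant of order $n+2$.
This note is about the equation $\Res(R,Q)=\pm1$, in which $Q$ is given and
the unknown $R$ may have any odd degree. The frequency with which it can be
solved is measured by
\begin{equation}\label{eq:N}
N(B)=\#\left\{(a,b,c)\in\ZZ^3\cap[-B,B]^3:
\begin{array}{l}
\Res(R,ax^2+bx+c)=\pm1\\
\text{for some $R\in\ZZ[x]$ of odd degree}
\end{array}
\right\}.
\end{equation}
(We use the same determinant when $a=0$. Any other convention alters $N(B)$
by $O(B^2)$.) Our purpose is to give a simpler proof of the following result
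of Browning and Chan \cite[Thm.~1.1]{BC}.

\begin{theorem}\label{t:main}
If $B\geq2$, then $N(B)\ll B^3/\sqrt{\log B}$.
\end{theorem}

Interest in the equation stems from work of Landesman \cite[Thm.~1.1]{L}, who
showed that its solubility in degree $n$ detects $n$-torsion in the class
groups of quadratic fields. Browning and Chan use this to bound the odd part
of the class number on average, for which they require a version of
Theorem~\ref{t:main} with unequal ranges for $a,b,c$. We shall obtain such a
version at no extra cost. By a \emph{box} we mean a product
$\cB=I_1\times I_2\times I_3$ of finite sets of consecutive integers, called
its \emph{sides}. Define $N(\cB)$ as in \eqref{eq:N}, but with $(a,b,c)$
running over $\cB$.

\begin{theorem}\label{t:box}
Let $H\geq2$, and let $\cB$ be a box whose sides each contain at least $H$
integers. Then
$$
N(\cB)\leq\frac{28\,\#\cB}{\sqrt{\log H}}.
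$$
\end{theorem}

Theorem~\ref{t:main} is the case $\cB=\ZZ^3\cap[-B,B]^3$ and $H=B$.

The only earlier proof that we know of is the one in \cite{BC}, which we
describe as it appears in the arXiv version. It begins by reducing the
Sylvester determinant to a binary quadratic form, through column operations
and an evaluation of the resulting minors. This produces a rational point on
the conic
\begin{equation}\label{eq:conic}
X^2-(b^2-4ac)Y^2=cZ^2
\end{equation}
whenever $\Res(R,Q)=1$ and $n$ is odd. Then, as in work of Serre \cite{Serre}
on families of conics, local solubility imposes conditions modulo $p^2$, to
which a three-dimensional large sieve is applied. The sum arising from the
sieve is estimated by a mean value theorem for multiplicative functions
\cite[Thm.~A.5]{FI}.

We shall not need the determinant calculation, the conic, the large sieve or
the mean value theorem. In Section~\ref{s:res} we reduce the resultant itself
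modulo $p$, and find that it cannot equal $1$ if $Q$ is congruent to a
non-residue times a square. In Section~\ref{s:moment} we write down a function
that takes a constant value $L\gg\sqrt{\log H}$ on the surviving polynomials,
but has mean square at most $4L$ on the box. The survivors therefore make up a
proportion at most $4/L$.

The idea of sifting by a quadratic character at the primes dividing
$b^2-4ac$ is taken from \cite{BC}, as is the use of $Q\mapsto-Q$ to fix the
sign. The characters in question are those of Gauss' genus theory.
The second moment argument is an instance of Selberg's upper bound sieve
\cite{S1}, written in terms of orthogonal functions in the manner of his
pseudo-characters \cite{S2}, and estimating $L$ through its square is a
standard device. We claim no novelty for these two techniques, and we carry
both out in full.

\section{Resultants}\label{s:res}

We identify $ax^2+bx+c$ with the triple $(a,b,c)$. For fixed $R\in\ZZ[x]$ of
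degree $n$, the determinant $\Res(R,Q)$ is a form of degree $n$ in $a,b,c$
with integer coefficients. If $a\neq0$ and $Q$ has complex roots
$\alpha,\beta$, then the classical product formula states that
\begin{equation}\label{eq:prod}
\Res(R,Q)=a^nR(\alpha)R(\beta).
\end{equation}
Put
$$
\cA=\{Q\in\ZZ^3:\Res(R,Q)=1\text{ for some $R\in\ZZ[x]$ of odd degree}\}.
$$
Since $\Res(R,-Q)=-\Res(R,Q)$ for odd $n$, we have
\begin{equation}\label{eq:sign}
N(\cB)\leq\#(\cA\cap\cB)+\#(\cA\cap(-\cB)).
\end{equation}

For each odd prime $p$, fix an integer $\nu=\nu_p$ with
$(\frac{\nu}{p})=-1$, and let
$$
E_p=\{\nu(ux+v)^2:u,v\in\FF_p\}\subset\FF_p^3.
$$
An element of $\FF_p[x]$ has at most two square roots, so $\#E_p\geq p^2/2$.
Thus the density $\delta_p=\#E_p/p^3$ satisfies
\begin{equation}\label{eq:delta}
\frac1{2p}\leq\delta_p\leq1.
\end{equation}
The next lemma is all that we need to know about $\cA$.

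\begin{lemma}\label{l:local}
Let $p$ be an odd prime. Then no element of $\cA$ reduces modulo $p$ to an
element of $E_p$.
\end{lemma}

\begin{proof}
Suppose that $Q\equiv\nu(ux+v)^2\pmod p$, where we may take $1\leq u,v\leq p$.
Let $R\in\ZZ[x]$ have odd degree $n$. Then $w=u^nR(-v/u)$ is an integer, and
\eqref{eq:prod} gives
$$
\Res(R,Q)\equiv\Res\bigl(R,\nu(ux+v)^2\bigr)=\nu^nw^2\pmod p.
$$
As $n$ is odd, $\nu^nw^2$ is either zero or a non-residue modulo $p$. Hence
$\Res(R,Q)\neq1$.
\end{proof}

This obstruction is lost on passing to the conic. Indeed, the polynomial
$\nu(ux+v)(ux+v+p)$ reduces to $\nu(ux+v)^2$, but its discriminant is
$(\nu up)^2$, so that \eqref{eq:conic} has the point $(\nu up,1,0)$. It is the
integrality of $R$ that lets us work modulo $p$ in place of $p^2$.

\section{The second moment}\label{s:moment}

Let $\cB$ and $H$ be as in Theorem~\ref{t:box}. Put $z=H^{1/4}$, and let $\cD$
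be the set of odd square-free positive integers $d\leq z$. For $d\in\cD$ and
$Q\in\ZZ^3$, define
$$
\delta_d=\prod_{p\mid d}\delta_p,\qquad
f_d(Q)=\prod_{p\mid d}\bigl(\delta_p-\mathbf{1}_{E_p}(Q\bmod p)\bigr),
$$
and set
$$
L=\sum_{d\in\cD}\delta_d,\qquad F(Q)=\sum_{d\in\cD}f_d(Q).
$$
Note that $|f_d|\leq1$ and $L\geq\delta_1=1$. By Lemma~\ref{l:local}, we have
\begin{equation}\label{eq:const}
F(Q)=L\quad\text{for every $Q\in\cA$}.
\end{equation}
On average, however, $F$ is much smaller than this.

\begin{lemma}\label{l:moment}
We have $\sum_{Q\in\cB}F(Q)^2\leq4L\,\#\cB$.
\end{lemma}

\begin{proof}
On $\FF_p^3$, the function $f_p$ has mean $0$ and mean square
$\delta_p(1-\delta_p)\leq\delta_p$. Let $d,e\in\cD$. By the Chinese remainder
theorem, the mean of $f_df_e$ on $(\ZZ/de\ZZ)^3$ factors over the primes
dividing $de$. If $d\neq e$, then some prime divides exactly one of $d$ and
$e$, so the mean is $0$. If $d=e$, it is at most $\delta_d$.

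Shorten each side of $\cB$ by fewer than $de\leq z^2$ integers, so that its
size becomes a multiple of $de$. This discards at most $3z^2\#\cB/H$ points,
at each of which $|f_df_e|\leq1$. What remains covers every class of
$(\ZZ/de\ZZ)^3$ equally often. Hence
$$
\frac1{\#\cB}\sum_{Q\in\cB}f_d(Q)f_e(Q)
\leq\delta_d\mathbf{1}_{d=e}+\frac{3z^2}{H}.
$$
Summing over the at most $z^2$ pairs $(d,e)$, we find that the mean of $F^2$
on $\cB$ is at most $L+3z^4/H=L+3\leq4L$.
\end{proof}

It remains to bound $L$ from below.

\begin{lemma}\label{l:L}
We have $L^2\geq\frac1{12}\log H$.
\end{lemma}

\begin{proof}
If $m\in\cD$ has $t$ prime factors, then it has $2^t$ factorisations $m=de$.
In each of them $d,e\in\cD$ and $\delta_d\delta_e=\delta_m\geq1/(2^tm)$, by
\eqref{eq:delta}. Therefore
$$
L^2=\sum_{d,e\in\cD}\delta_d\delta_e\geq\sum_{m\in\cD}\frac1m.
$$
Every positive integer $j\leq z$ has the form $mk^2$ or $2mk^2$, with
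$m\in\cD$ and $k\geq1$. Since $\sum_{k\geq1}k^{-2}\leq2$, it follows that
\[
\frac{\log H}4=\log z\leq\sum_{j\leq z}\frac1j
\leq\frac32\sum_{k\geq1}\frac1{k^2}\sum_{m\in\cD}\frac1m\leq3L^2.
\qedhere
\]
\end{proof}

Combining \eqref{eq:const} with Lemmas~\ref{l:moment} and~\ref{l:L}, we obtain
$$
\#(\cA\cap\cB)\leq\frac1{L^2}\sum_{Q\in\cB}F(Q)^2
\leq\frac{4\,\#\cB}{L}\leq\frac{14\,\#\cB}{\sqrt{\log H}}.
$$
The same bound applies to the box $-\cB$. In view of \eqref{eq:sign}, this
proves Theorem~\ref{t:box}, and with it Theorem~\ref{t:main}.\qed

\end{document}
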